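\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{innercustomtheorem}{Theorem}
\newenvironment{customtheorem}[1]
  {\renewcommand\theinnercustomtheorem{#1}\innercustomtheorem}
  {\endinnercustomtheorem}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cExt}{\mathcal{E}xt}
\newcommand{\RcHom}{R\mathcal{H}om}
\newcommand{\sat}{\mathrm{sat}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
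\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Duality for the jacobian ring]{Duality for the jacobian ring of a hypersurface with non-isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $0$-th local cohomology of the jacobian ring $P/J$ of a projective hypersurface with isolated singularities is known to be self-dual. We study what happens when the singular scheme has positive dimension, allowing embedded and lower dimensional components. In dimension one we give, with no further hypothesis, a necessary and sufficient condition for the natural duality map to be an isomorphism, and we compute its kernel and cokernel. In every dimension we describe the dual module by a cup product of logarithmic polyvector fields. Under local hypotheses we also identify it, up to explicit correction terms, with $H^0_{\m}(P/JI)$ for a canonical ideal $I$. The results hold for $r+1$ forms in $r+1$ variables.
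\end{abstract}

\maketitle

\section{Introduction}

This paper is about the duality properties of the jacobian ring of a projective hypersurface whose singularities are not isolated.

Let $P=\CC[X_0,\dots,X_r]$, $r\ge 2$, with irrelevant ideal $\m$, and let $f_0,\dots,f_r$ be nonzero forms of positive degrees $d_0,\dots,d_r$. Put
\[
J=(f_0,\dots,f_r),\quad R=P/J,\quad Y=\mathrm{Proj}(R),\quad \delta=\dim Y,\quad \sigma=\sum_i d_i-r-1 .
\]
The module we want to understand is
\[
N:=H^0_\m(R)=J^{\sat}/J .
\]
In the main example the $f_i$ are the partials of the equation $f$ of a reduced hypersurface $X\subset\PP^r$ of degree $d$. Then $R=R(f)$ is the \emph{jacobian ring}, $Y$ is the singular scheme of $X$, $\delta\le r-2$ and $\sigma=(r+1)(d-2)$. (A partial which vanishes identically does no harm: we give it degree $d-1$.)

The Koszul complex of the $f_i$ gives a natural map
\[
\beta:[N(\sigma)]^\vee\lra N ,
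\]
where $^\vee$ is the graded dual. If $Y=\emptyset$ then $\beta$ is an isomorphism by Macaulay's Theorem. The same is true if $\delta=0$. This is the self-duality theorem of Sernesi (\cite{Se}, Theorems 3.2 and 3.4), van Straten and Warmt \cite{vSW}, and Dimca and Saito \cite{DS}; see also \cite{Fr}. Sernesi asks to what extent the hypothesis $\delta\le0$ can be weakened. He exhibits two surfaces singular along a curve: a ruled cubic, for which $N$ is self-dual, and a quartic with a double conic, for which it is not.

The closest results for $\delta>0$ come from the theory of residual intersections. With $I=J^{\sat}$, Eisenbud and Ulrich (\cite{EU}, Theorem 2.2) prove that $I/J$ is dual to $I^{\delta+1}/JI^{\delta}$, under conditions on the local numbers of generators of $I$ and on the depths of its powers. Chardin, Na\'eliton and Tran \cite{CNT} prove a similar duality for the symmetric powers of $I/J$ when $I$ is strongly Cohen--Macaulay. These theorems hold over Gorenstein rings and for all complementary powers, but in our situation both require $Y$ to be arithmetically Cohen--Macaulay. For a singular scheme this is a severe restriction. A single pinch point on a double curve, or a single isolated singular point besides the curve, violates it. In particular neither of Sernesi's surfaces is covered.

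We allow $Y$ to have embedded and lower dimensional components, and we consider three questions.
\begin{itemize}
\item[(a)] \emph{When is $\beta$ an isomorphism?}
\item[(b)] \emph{What is the dual of $N$} when it is not?
\item[(c)] \emph{Is the duality induced by a product,} as in the nonsingular case?
\end{itemize}

In dimension one we answer (a) completely. Let $H_1$ be the module of syzygies of $f_0,\dots,f_r$ modulo the Koszul syzygies.

\begin{customtheorem}{\ref{T:curves}}
Assume that $\dim Y=1$. Let $\overline H_1$ be the quotient of $H_1$ by its largest submodule of Krull dimension $\le1$, and let $E=H^1_\m(\overline H_1)$. There is an exact sequence
\[
0\lra E\lra [N(\sigma)]^\vee\overset{\beta}{\lra} N\lra [E(\sigma)]^\vee\lra0 .
\]
In particular $\beta$ is an isomorphism if and only if $\overline H_1$ is Cohen--Macaulay.
\end{customtheorem}

For (b) assume $0\le \delta\le r-2$ and put $g=r-\delta$. Define ideals $I_j$ by letting $I_0=P$ and
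\[
I_j=\text{the intersection of the primary components of $JI_{j-1}$ of height $<g+j$}.
\]
Thus $I_1$ defines the top dimensional part of $Y$. Let $\cJ$ and $\cI_j$ be the associated sheaves. We use two conditions, both local on $\PP^r$:
\begin{itemize}
\item[(L1)] for every non-closed point $x\in Y$, the ideal $\cJ_x$ can be generated by $\dim\cO_{\PP^r,x}$ elements;
\item[(L2)] for $1\le j\le\delta-1$, the stalks of $\cO_{\PP^r}/\cI_j$ have projective dimension $<g+j$.
\end{itemize}
Both are empty if $\delta=0$. If $\delta=1$ they only say that $Y$ is a local complete intersection at the general points of its curves. Under these conditions Theorem \ref{T:main} describes the duals of all the modules $H^i_\m(R)$ by a long exact sequence. Its simplest consequence is the following.

\begin{customtheorem}{\ref{T:dual}}
Assume \textup{(L1)}, \textup{(L2)}, and $H^i_*(\cI_j)=0$ for $i,j\ge1$, $i+j\le\delta+1$. Then there is a natural isomorphism
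\[
H^0_\m(P/JI_\delta)\cong[H^0_\m(P/J)(\sigma)]^\vee ,
\]
under which $\beta$ is induced by the projection $P/JI_\delta\to P/J$. In particular $\beta$ is an isomorphism if and only if $H^0_\m(J/JI_\delta)=0$.
\end{customtheorem}

For $\delta=0$ there are no hypotheses and $I_\delta=P$, so this is the self-duality theorem. For $\delta=1$ it applies to both of Sernesi's surfaces and accounts for the difference between them. Examples show that neither (L1) nor the vanishing hypothesis can be dropped.

Question (c) can be answered with no condition on the singularities. Let $\cZ_p$ be the sheaf of $p$-th Koszul cycles and put $N_p=H^p_*(\cZ_p)$, so that $N_1=N$. For a hypersurface, $\cZ_p$ is a twist of the sheaf of logarithmic $p$-vector fields.

\begin{customtheorem}{\ref{T:cup}}
Assume $0\le\delta\le r-2$. For $p,q\ge 1$ with $p+q=\delta+2$, cup product defines a map $c_q:N_q\to[N_p(\sigma)]^\vee$.
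\begin{itemize}
\item[(i)] The map $c_{\delta+1}$ identifies $[N(\sigma)]^\vee$ with $N_{\delta+1}/\bigcap_k\m^kN_{\delta+1}$.
\item[(ii)] The map $c_{\delta+1}$ is an isomorphism if and only if $Y$ has neither embedded nor lower dimensional components.
\item[(iii)] If the Koszul homology sheaves satisfy
\[
\depth(\cH_i)_x\ge\min\{i+1,\ \dim\cO_{\PP^r,x}-g\}
\]
for all $x\in Y$ and $0\le i<p$, then $c_q$ is an isomorphism.
\end{itemize}
\end{customtheorem}

The hypothesis of (iii) is local, and it holds for every local complete intersection of pure dimension $\delta$. If moreover $\delta$ is even, we find that the middle module $N_{\delta/2+1}$ is self-dual.

For $\delta\ge2$ our answer to (a) is not complete. Outside the hypotheses of Theorem \ref{T:dual} we have a description of the image of $\beta$ (Proposition \ref{P:beta}) and two obstructions (Proposition \ref{P:obstr}), but no criterion as simple as that of Theorem \ref{T:curves}.

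The plan is as follows. In \S\ref{S:koszul} we define $\beta$ and give its formal properties. Questions (a), (b) and (c) are treated in \S\ref{S:self}, \S\ref{S:dual} and \S\ref{S:cup} respectively.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Koszul complexes and local cohomology}\label{S:koszul}

We keep the notation of the Introduction and put $n=r+1$, $\cO=\cO_{\PP^r}$. For a graded module $L$ we let $(L^\vee)_k=\Hom_\CC(L_{-k},\CC)$. For a sheaf, or a complex of sheaves, on $\PP^r$ we write $H^i_*$, or $\HH^i_*$, for the direct sum of the (hyper)cohomology groups of all its twists. For a complex $C$ of modules we put $H_i(C)=H^{-i}(C)$, and $H^i_\m(C)$ denotes local hypercohomology. Truncations with a lower index are homological, those with an upper index cohomological. For Koszul complexes and local duality we refer to \cite{BH}.

Let $K$ be the Koszul complex of $f_0,\dots,f_r$:
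\[
K_i=\bigwedge^i\Big(\bigoplus_jP(-d_j)\Big),\qquad K_n=P(-n-\sigma).
\]
Its cycles, boundaries and homology modules are $Z_i$, $B_i$, $H_i$, and script letters denote the associated sheaves. We have $H_0=R$, and $H_i=0$ for $i>\delta+1$.

On the bounded derived category of finitely generated graded modules consider the duality
\[
D(C)=R\Hom_P(C,K_n)[n].
\]
Local duality reads
\begin{equation}\label{E:locdual}
H_k(DC)=\Ext^{n-k}_P(C,K_n)=[H^k_\m(C)(\sigma)]^\vee .
\end{equation}
In particular $DL=[L(\sigma)]^\vee$ if $L$ has finite length. The exterior product $K\otimes K\to K_n[n]$ is a perfect, graded symmetric pairing. We use it to identify $DK$ with $K$.

Call a graded module $L$ \emph{divisible} if $\m L=L$. Quotients and extensions of divisible modules are divisible, and the dual of a divisible module has no nonzero submodule of finite length. Multiplication by a general linear form shows that the following modules are divisible:
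\begin{itemize}
\item $H^i_\m(L)$, if $i\ge1$ and $L$ is finitely generated of Krull dimension $\le i$;
\item $H^i_*(\mathcal F)$, if $\mathcal F$ is a coherent sheaf with support of dimension $\le i$.
\end{itemize}

Let $\varepsilon:K\to R$ be the augmentation. By (\ref{E:locdual}), its dual $D\varepsilon:DR\to K$ induces on $H_0$ a map $[N(\sigma)]^\vee\to R$. The source has finite length, so the image lies in $N$. This defines
\[
\beta:[N(\sigma)]^\vee\lra N,\qquad M:=\mathrm{Im}(\beta).
\]
For $\delta=0$ this is the map used in \cite{vSW} and \cite{DS}. The next proposition records what remains of their argument, and of the one in \cite{Se}, for arbitrary $Y$.

\begin{prop}\label{P:beta}
With no hypothesis on $Y$:
\begin{itemize}
\item[(i)] $M\cong[M(\sigma)]^\vee$ and $\ker\beta\cong[(N/M)(\sigma)]^\vee$;
\item[(ii)] $R/M\cong[H^0_\m(\tau_{\ge1}K)(\sigma)]^\vee$;
\item[(iii)] $M$ is the kernel of the natural map $R\to\HH^0_*(\cK)$.
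\end{itemize}
\end{prop}

\begin{proof}
(i) Let $\iota:N\to R$ be the inclusion. By (\ref{E:locdual}), $DR$ has homology in degrees $\ge0$, and $D\iota:DR\to DN$ is its projection onto $H_0(DR)$. Hence $\Hom(DR,R)=\Hom(DN,N)$, and $\beta$ is the unique map such that $\iota\circ\beta\circ D\iota=\varepsilon\circ D\varepsilon$. The right hand side is its own dual up to sign, because the pairing on $K$ is graded symmetric. So $D\beta=\pm\beta$, and both assertions follow.

(ii) The dual of the triangle $\tau_{\ge1}K\to K\to R$ gives an exact sequence
\[
H_0(DR)\lra R\lra H_0(D\tau_{\ge1}K)\lra H_{-1}(DR)=0 .
\]
Now use (\ref{E:locdual}).

(iii) Apply the natural transformation $H^0_\m(-)\to H_0(-)$ to the diagram $DN\leftarrow DR\to K$. By (\ref{E:locdual}), $H^0_\m(DR)=[R(\sigma)]^\vee$ maps isomorphically onto $H^0_\m(K)$, and it maps onto $DN$ by restriction. So the natural map $H^0_\m(K)\to R$ is the composition
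\begin{equation}\label{E:mu}
[R(\sigma)]^\vee\twoheadrightarrow[N(\sigma)]^\vee\overset{\beta}{\lra} N\subset R,
\end{equation}
and its image is $M$. We conclude by the exactness of $H^0_\m(K)\to H_0(K)\to\HH^0_*(\cK)$.
\end{proof}

\begin{remark}
Computed with the \v Cech complex, (\ref{E:mu}) is up to sign the differential $\mathbf d_{r+1}$ of \cite{Se}, \S3. By (iii), $N/M$ embeds in the kernel of $\HH^0_*(\cK)\to H^0_*(\cO_Y)$. This kernel is filtered by subquotients of the modules $H^i_*(\cH_i)$, $1\le i\le\delta$. For $\delta\le0$ there are none, so $M=N$ and we recover the self-duality theorem.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Self-duality of the local cohomology}\label{S:self}

When $Y$ has dimension one, the defect of $\beta$ can be read off from a single Koszul homology module.

\begin{theorem}\label{T:curves}
Assume that $\dim Y=1$. Let $\overline H_1$ be the quotient of $H_1$ by its largest submodule of Krull dimension $\le1$, and let $E=H^1_\m(\overline H_1)$. There is an exact sequence
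\[
0\lra E\lra [N(\sigma)]^\vee\overset{\beta}{\lra} N\lra [E(\sigma)]^\vee\lra0 .
\]
In particular $\beta$ is an isomorphism if and only if $\overline H_1$ is Cohen--Macaulay.
\end{theorem}

\begin{proof}
The only homology modules of $\tau_{\ge1}K$ are $H_1$ and $H_2$, and they have dimension $\le2$. Let $T$ be the kernel of $H_1\to\overline H_1$. We have exact sequences
\begin{gather*}
H^2_\m(H_2)\lra H^0_\m(\tau_{\ge1}K)\lra H^1_\m(H_1)\lra H^3_\m(H_2)=0,\\
H^1_\m(T)\lra H^1_\m(H_1)\lra E\lra H^2_\m(T)=0 .
\end{gather*}
The two modules on the left are divisible. Hence $H^0_\m(\tau_{\ge1}K)$ maps onto $E$ with divisible kernel. Dualizing and using Proposition \ref{P:beta}(ii), we get an inclusion $[E(\sigma)]^\vee\subset R/M$ whose cokernel has no nonzero submodule of finite length.

All associated primes of $\overline H_1$ have height $r-1$. So at every prime of height $\le r$ the module $\overline H_1$ has projective dimension $\le r-1$. It follows that $[E(\sigma)]^\vee=\Ext^r_P(\overline H_1,K_n)$ has finite length. Therefore
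\[
[E(\sigma)]^\vee=H^0_\m(R/M)=N/M,
\]
and $\ker\beta\cong E$ by Proposition \ref{P:beta}(i). Finally $H^0_\m(\overline H_1)=0$, so $\overline H_1$ is Cohen--Macaulay exactly when $E=0$.
\end{proof}

For a jacobian ring, $H_1$ is, up to a shift, the module of polynomial vector fields killing $f$, modulo those generated by the fields $f_i\partial_j-f_j\partial_i$. Taking dimensions we obtain:

\begin{corollary}
If the singular locus of $X=V(f)$ has dimension one, then for all $k$
\[
\dim H^0_\m(R(f))_{\sigma-k}-\dim H^0_\m(R(f))_{k}=\dim E_k-\dim E_{\sigma-k}.
\]
\end{corollary}

In any positive dimension there are two simple obstructions to self-duality. The first uses Euler's formula in the way familiar from \cite{EM}.

\begin{prop}\label{P:obstr}
Assume $\dim Y\ge1$.
\begin{itemize}
\item[(i)] If $H^1_*(\cJ)=0$, then $M\subset\m N$. So $\beta$ is an isomorphism only if $N=0$.
\item[(ii)] If $\cJ(e)$ is globally generated for some $e<\min_i d_i$, then $\beta$ is not an isomorphism.
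\end{itemize}
\end{prop}

\begin{proof}
Let $a\in J^\sat$ be a nonzero form whose class lies in $M$. By Proposition \ref{P:beta}(iii), $a$ is a coboundary in the \v Cech complex of $\cK$ for the standard affine cover $\{U_\alpha\}$. In particular $a=\sum_i h_i^\alpha f_i$ on $U_\alpha$, and on the overlaps the vectors $(h_i^\alpha)_i$ differ by Koszul boundaries. These have coefficients in $\cJ$. So the $h_i^\alpha$ glue to sections $h_i\in H^0(\cO_Y(\deg a-d_i))$.

In case (i) the $h_i$ lift to forms, and $b=a-\sum h_if_i$ lies in $(J^2)^\sat$. The partials of $b$ then lie in $J^\sat$. Since $\deg a>0$, Euler's formula gives $b\in\m J^\sat$. Thus $M\subset \m N$, and the last assertion follows from Nakayama's lemma.

In case (ii) suppose that $M=N$, and let $\Gamma\subset Y$ be an integral curve. For $a\in(J^\sat)_e$ the $h_i$ have negative degree, so they vanish on $\Gamma$. Hence $a$ is a section of $\cI_\Gamma\cJ(e)$. These sections generate $\cJ(e)$, so $\cJ=\cI_\Gamma\cJ$, against Nakayama's lemma.
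\end{proof}

A local complete intersection is cut out by $r+1$ general forms of any large degree in its ideal. So by (ii) every local complete intersection of positive dimension occurs as $Y$ with $\beta$ not an isomorphism. We do not know whether the last assertion of (i) remains true if one only assumes that $Y$ has no isolated or embedded closed points.

The next example shows that the criterion of Theorem \ref{T:curves} concerns the natural map: an abstract isomorphism may exist by accident.

\begin{example}\label{Ex:skew}
In $\CC[x,y,z,w]$ take the four quadrics $xz,\ yw,\ xw-yz,\ xz$, so that $\sigma=4$. One checks that $\m\cdot xw\subset J$. Hence $J^\sat$ is the ideal $I=(x,y)(z,w)$ of \emph{two skew lines}, and $N=\CC(-2)\cong[N(\sigma)]^\vee$. But the repeated generator makes $R(-2)$ a direct summand of $H_1$. So $(P/I)(-2)$, which is not Cohen--Macaulay, is a direct summand of $\overline H_1$. Therefore $\beta=0$.
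\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The dual of the local cohomology}\label{S:dual}

From now on we assume $0\le\delta\le r-2$, and we put
\[
g=r-\delta\ge2,\qquad t=\delta+1=n-g .
\]
Nothing is lost by excluding $\delta=r-1$, since dividing the $f_i$ by a common factor only shifts $N$.

We begin with a local statement. Let $A$ be a regular local ring and $J=(a_1,\dots,a_s)$ an ideal of height $\ge g$. Until the end of Lemma \ref{L:local}, $K$ and $Z_p$ refer to the sequence $a_1,\dots,a_s$. Put $I_0=A$, and let $I_j/JI_{j-1}$ be the largest submodule of $A/JI_{j-1}$ whose support has codimension $\ge g+j$. This agrees with the definition in the Introduction, and it commutes with localization. Note that
\begin{equation}\label{E:skoda}
I_j=JI_{j-1}\qquad\text{if }j\ge 1\text{ and }g+j>\dim A .
\end{equation}
The definition was suggested by the similar property of Lipman's adjoint ideals \cite{Li}. Since $JI_{j-1}\subset I_j$, the Koszul differential gives for each $p\ge0$ a complex
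\[
C_p:\quad K_p\lra I_1K_{p-1}\lra\cdots\lra I_{p-1}K_1\lra I_p .
\]
We place it in cohomological degrees $0,\dots,p$. Then $H^0(C_p)=Z_p$, and $H^p(C_p)=I_p/JI_{p-1}$ for $p\ge1$. If $J=A$, then $H^j(C_p)=0$ for all $j\ge1$.

\begin{lemma}\label{L:local}
Assume that $J$ is proper, that $J_{\mathfrak p}$ is generated by $\mathrm{ht}\,\mathfrak p$ elements for every prime $\mathfrak p\supset J$, and that $\pd A/I_j<g+j$ for all $j\ge1$. Put $e=\dim A-g$. Then
\[
H^j(C_p)=0\qquad\text{for all $p\ge0$ and all $j>e$.}
\]
\end{lemma}

\begin{proof}
Let $\mathfrak n$ be the maximal ideal. Adjoining a zero to the sequence $a_1,\dots,a_s$ replaces $C_p$ by $C_p\oplus C_{p-1}$, where $C_{-1}=0$. Any two generating sequences of $J$ are related by such operations and by invertible changes of generators. So the conclusion does not depend on the sequence, and we may take $s=\dim A$.

We use induction on $\dim A$. For $j\ge1$, the inductive hypothesis says that a non-maximal prime in the support of $H^j(C_p)$ has height $\ge g+j$. Thus
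\begin{equation}\label{E:dim}
\dim H^j(C_p)\le\max\{0,e-j\}\qquad(j\ge1).
\end{equation}

\emph{Step 1. The subcomplex $C'_p=\tau^{\le e}C_p$ satisfies $H^k_{\mathfrak n}(C'_p)=0$ for $k\le p$.}

For all $j\ge0$ we have $\pd I_j\le g+j-2$, that is, $\depth I_j\ge e+2-j$. Hence $H^k_{\mathfrak n}(C_p)=0$ for $k\le e+1$. The quotient $C_p/C'_p$ has cohomology only in degrees $\ge e+1$, so also $H^k_{\mathfrak n}(C'_p)=0$ for $k\le e+1$.

Let now $e+2\le k\le p$. It suffices to show that $H^{k-j}_{\mathfrak n}(H^j(C_p))=0$ for $0\le j\le e$. For $j\ge1$ this follows from (\ref{E:dim}). For $j=0$, recall that the Koszul homology vanishes in degrees $>s-g=e$. So $K_s\to\cdots\to K_{p+1}$ is a free resolution of $Z_p$, and $Z_p$ is zero or has depth $\ge p+1$.

\emph{Step 2.} We now compare the complexes $C_p$ for different $p$, by the device which underlies the approximation complexes of \cite{HSV}. Make $\mathcal B=\bigoplus_{j\ge 0}I_j$ a graded $A[T_1,\dots,T_s]$-module, letting $T_i$ act by $a_i:I_j\to I_{j+1}$. Let $S=A[U_1,\dots,U_s]$ be a second polynomial ring. The elements $T_i-U_i$ form a regular sequence on $\mathcal B\otimes_AS$, with quotient $\mathcal B$. So the degree $m$ part of their Koszul complex,
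\[
L=\bigoplus_{i+j+l=m}I_jK_i\otimes S_l\qquad(\text{cohomological degree }-i),
\]
is a resolution of $I_m$. Its differential is $\partial_T-\partial_U$. Filtering by $l$, we get the graded pieces $C_p[p]\otimes S_{m-p}$, $0\le p\le m$.

The map $\partial_U$ preserves $j$ and anticommutes with $\partial_T$. Hence the modules $C'_p[p]\otimes S_{m-p}$ together form a subcomplex $L'\subset L$. By Step 1, $H^k_{\mathfrak n}(L')=0$ for $k\le0$. Also $H^k_{\mathfrak n}(L)=H^k_{\mathfrak n}(I_m)=0$ for $k<0$. Therefore
\begin{equation}\label{E:quot}
H^k_{\mathfrak n}(L/L')=0\qquad\text{for }k<0 .
\end{equation}

Suppose that the lemma fails, and let $m$ be minimal such that $H^j(C_m)\neq0$ for some $j>e$. Then $C_p/C'_p$ is acyclic for $p<m$, so $L/L'$ is quasi-isomorphic to $(C_m/C'_m)[m]$. By (\ref{E:dim}) its cohomology has finite length, and thus equals its local hypercohomology. Now (\ref{E:quot}) gives $H^j(C_m)=0$ for $e<j<m$. Since $m>e$, we also have $H^m(C_m)=0$ by (\ref{E:skoda}). This is a contradiction.
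\end{proof}

We return to the graded situation. Let $F\subset K$ be the subcomplex
\[
F:\quad K_n\lra\cdots\lra K_t\lra I_1K_{t-1}\lra\cdots\lra I_\delta K_1\lra I_t .
\]
Since $g+t=n$ we have $I_t=(JI_\delta)^\sat$, and therefore
\begin{equation}\label{E:H0F}
H_0(F)=H^0_\m(P/JI_\delta).
\end{equation}
The quotient $G=K/F$ has terms $G_i=K_i\otimes P/I_{t-i}$ for $0\le i\le\delta$. Put
\[
Q_i=H^{-i}_\m(G)\qquad(i\ge0).
\]
The ideals $I_1,\dots,I_t$ are saturated, and $H^l_\m(P/I_j)=H^l_*(\cI_j)$ for $1\le l\le\delta$. So $Q_i$ is filtered by subquotients of the modules
\begin{equation}\label{E:Q}
K_{t-j}\otimes H^l_*(\cI_j),\qquad j,l\ge1,\quad j+l=t-i .
\end{equation}

\begin{theorem}\label{T:main}
Assume \textup{(L1)} and \textup{(L2)}. Then the modules $Q_i$ have finite length, and there is a long exact sequence
\[
\cdots\lra Q_{i+1}\lra H_i(F)\lra[H^i_\m(R)(\sigma)]^\vee\lra Q_i\lra H_{i-1}(F)\lra\cdots
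\]
which ends with
\[
Q_1\lra H^0_\m(P/JI_\delta)\overset{\gamma}{\lra}[N(\sigma)]^\vee\lra Q_0\lra0 .
\]
The map $\beta\gamma$ is induced by the projection $P/JI_\delta\to P/J$.
\end{theorem}

\begin{proof}
First note that the bound in (L2) holds for all $j\ge1$. For $j=\delta\ge 1$ this is because $\cO/\cI_\delta$ has no closed associated point, and for $j>\delta$ because $g+j>r$. In particular $\cI_j$ has depth $\ge t-j+1$ at all closed points, for $1\le j\le\delta$. Hence the modules (\ref{E:Q}), and with them the $Q_i$, have finite length.

We claim that
\begin{equation}\label{E:dimF}
\dim H_i(F)\le i\qquad\text{for all }i\ge0 .
\end{equation}
For $i\ge t$ we have $H_i(F)=H_i$ and the claim is clear. For $i=0$ it follows from (\ref{E:H0F}). Let $1\le i\le\delta$ and $j=t-i$. We must show that the sheaf associated to $H_i(F)$ vanishes at each $x\in\PP^r$ with $\dim\cO_x<n-i=g+j$. Its stalk at $x$ is $H^j(C_t)$, formed over $A=\cO_x$. This is zero if $x\notin Y$. If $x\in Y$, then $x$ is not closed, because $\dim\cO_x\le r-1$. So Lemma \ref{L:local} applies by (L1) and (L2), and it gives the vanishing because $j>\dim\cO_x-g$.

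By (\ref{E:dimF}) we have $H^k_\m(F)=0$ for $k>0$, that is, $H_k(DF)=0$ for $k>0$. Hence in the triangle
\[
DG\lra K\lra DF
\]
the first map induces an isomorphism $\tau_{\ge1}DG\cong\tau_{\ge1}K$. The octahedral axiom, applied to $\tau_{\ge1}DG\to DG\to K$, gives a triangle
\[
\tau_{\le0}DG\lra R\lra DF
\]
such that $K\to DF$ factors through $\varepsilon$ and the second map. Dualizing, we obtain a triangle
\begin{equation}\label{E:tri}
F\lra DR\lra D(\tau_{\le0}DG)
\end{equation}
in which the first map, followed by $D\varepsilon$, is the inclusion $F\subset K$.

By (\ref{E:locdual}) the homology modules of $\tau_{\le0}DG$ are $H_{-i}(DG)=[Q_i(\sigma)]^\vee$, $i\ge0$. They have finite length, so the third term of (\ref{E:tri}) has homology $Q_i$ in degree $i$. The homology sequence of (\ref{E:tri}) is thus the stated one. The last assertion follows from the definition of $\beta$.
\end{proof}

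\begin{theorem}\label{T:dual}
Assume \textup{(L1)}, \textup{(L2)}, and $H^i_*(\cI_j)=0$ for $i,j\ge1$, $i+j\le\delta+1$. Then there is a natural isomorphism
\[
H^0_\m(P/JI_\delta)\cong[H^0_\m(P/J)(\sigma)]^\vee ,
\]
under which $\beta$ is induced by the projection $P/JI_\delta\to P/J$. In particular $\beta$ is an isomorphism if and only if $H^0_\m(J/JI_\delta)=0$.
\end{theorem}

\begin{proof}
All $Q_i$ vanish by (\ref{E:Q}), so $\gamma$ is an isomorphism. The kernel of $\beta\gamma$ is $H^0_\m(J/JI_\delta)$, and the source and the target of $\beta$ have the same length.
\end{proof}

\begin{remark}
(i) Under the same hypotheses (\ref{E:tri}) says that $F\cong DR$. So $F$ is, up to a twist, the dualizing complex of $R$, and $H_i(F)\cong[H^i_\m(R)(\sigma)]^\vee$ for every $i$. For $\delta=0$ compare \cite{DS}, Theorem 1.

(ii) Suppose that $I=J^\sat$ satisfies the depth conditions of \cite{EU}, namely $\depth P/I^j\ge t-j+1$ for $1\le j\le t$. Then $P/I^j$ has no associated prime of height $\ge g+j$, while $I^j/JI^{j-1}$ has finite length. So $I_j=I^j$ for $j\le t$, and $H^0_\m(P/JI_\delta)$ is the module $I^t/JI^{t-1}$ of \cite{EU}. Our depth and vanishing conditions are modelled on theirs, and (L1) is the condition $G_r$ which they propose in \cite{EU}, Conjecture 2.3. Replacing the powers of $J^\sat$ by the ideals $I_j$ is what allows embedded and lower dimensional components.
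\end{remark}

If $\delta=1$ then $Q_1=0$, and $Q_0$ is the kernel of $K_1\otimes H^1_\m(P/I_1)\to H^1_\m(P/I_2)$. For jacobian rings Theorem \ref{T:main} thus becomes:

\begin{corollary}\label{C:curve}
Let $X=V(f)$ be a reduced hypersurface of degree $d$ with one-dimensional singular locus. Let $\Sigma$ be the purely one-dimensional part of its singular scheme, with saturated ideal $I_\Sigma$. Assume that $\Sigma$ is generically a local complete intersection, for instance that $X$ has generically ordinary double points along $\Sigma$. Then there is an exact sequence
\[
0\to H^0_\m(P/JI_\Sigma)\to[H^0_\m(R(f))(\sigma)]^\vee\to H^1_*(\cI_\Sigma)(1-d)^{r+1}\overset{\partial f}{\lra}H^1_*(\cJ\cI_\Sigma).
\]
If $\Sigma$ is arithmetically Cohen--Macaulay, then for all $k$
\[
H^0_\m(R(f))_k\cong H^0_\m(P/JI_\Sigma)_{\sigma-k}^\vee .
\]
\end{corollary}

Nothing is assumed here about the special points of $X$ on $\Sigma$, or about its isolated singular points. The first two examples below are Examples 3.7 and 3.8 of \cite{Se}.

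\begin{example}
For the \emph{ruled cubic surface} $xw^2-yz^2=0$ we have $J=(w^2,xw,z^2,yz)$, $I_\Sigma=(z,w)$ and $\sigma=4$. The module $N$ is spanned by $zw$. Since $\m\cdot zw\subset JI_\Sigma$, the same monomial spans $H^0_\m(P/JI_\Sigma)$. So $\beta$ is an isomorphism, which explains the symmetry observed in \cite{Se}.
\end{example}

\begin{example}
Sernesi's \emph{quartic surface with a double conic} has an equation $q^2+\ell^2q'=0$, with $\ell$ linear and $q,q'$ quadratic. Here $I_\Sigma=(\ell,q)$ and $\sigma=8$. According to \cite{Se}, $N$ has dimensions $1,4,5,1$ in degrees $2,3,4,5$. By Corollary \ref{C:curve}, $H^0_\m(P/JI_\Sigma)$ has dimensions $1,5,4,1$ in degrees $3,4,5,6$. So duality holds for this surface too, but between two different modules.
\end{example}

\begin{example}
Consider the \emph{cubic fourfold} $x_1y_1^2+x_2y_2^2+x_3y_3^2=0$, which is singular along a plane. Here $\delta=2$, $g=3$, $\sigma=6$, $J=(y_i^2,\,x_iy_i)_{i}$ and $I_1=(y_1,y_2,y_3)$. The scheme $Y$ has embedded lines and embedded points. At a point of $Y$ where exactly $c$ of the $x_i$ vanish, $\cJ$ has $3+c$ generators, so (L1) holds. Clearly (L2) holds too. We claim that
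\[
I_2=(y_iy_k\ (i\ne k),\ y_i^3,\ x_iy_i^2).
\]
Indeed the right hand side contains $JI_1$ and agrees with it outside codimension $5$. The quotient of $P$ by it is, over $P'=\CC[x_1,x_2,x_3]$, the sum of a free module and the three modules $P'/(x_i)$. This quotient has depth $2$, which proves the claim and gives $H^1_*(\cI_2)=0$. So Theorem \ref{T:dual} applies. The module $N$ is spanned by $y_1y_2y_3$, and $\m\cdot y_1y_2y_3\subset JI_2$. Hence $\beta$ is an isomorphism.
\end{example}

The hypotheses of Theorem \ref{T:dual} are needed already for curves in $\PP^3$.

\begin{example}
In Example \ref{Ex:skew} conditions (L1) and (L2) hold, with $I_1=I$, but $H^1_*(\cI_1)\ne0$. The identity $(xw)^2=xw(xw-yz)+xz\cdot yw$ shows that $JI=I^2=(x,y)^2\cap(z,w)^2$. So $H^0_\m(P/JI_1)=0$, although $N\ne0$.
\end{example}

\begin{example}
Let $J$ be generated by four general cubics in $I=(x,y)^2\subset\CC[x,y,z,w]$, so that $\sigma=8$. They have no common zero off the line $x=y=0$. On the line they generate the restriction of $\cI(3)$, which is a globally generated bundle of rank three. Hence $J^\sat=I_1=I$. Thus (L2) and the vanishing hypothesis hold, but (L1) fails. Forms of degree $4$ span a space of dimension $22$ in $I$ and at most $16$ in $J$, so $N$ has dimension $\ge6$ in degree $4$. On the other hand $(JI)^\sat\subset(x,y)^4$, so $\dim H^0_\m(P/JI)_4\le5$. The conclusion of Theorem \ref{T:dual} is false here.
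\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Logarithmic vector fields and cup products}\label{S:cup}

We keep the assumption $0\le\delta\le r-2$, but we drop (L1) and (L2). In this section $N_p$ denotes the graded module $H^p_*(\cZ_p)$. The sequence $0\to\cZ_1\to\cK_1\to\cJ\to0$ shows that $N_1=N$. The exterior product of cycles induces cup products $N_q\times N_p\to N_{p+q}$.

For $1\le q\le t+1$ consider the complex
\[
\cW_q:\quad\cK_{q+g-2}\lra\cdots\lra\cK_{q+1}\lra\cZ_q ,
\]
placed in cohomological degrees $0,\dots,g-2$. If $g=2$ it is just $\cZ_q$. Since $\cH_i=0$ for $i>t$, the complex $\cW_{t+1}$ is a right resolution of $\cK_n=\omega_{\PP^r}(-\sigma)$. So the inclusion of its last term gives a map
\[
N_{t+1}\lra\HH^r_*(\cW_{t+1})=H^r_*(\omega_{\PP^r}(-\sigma)),
\]
whose part of degree $\sigma$ is a \emph{trace} with values in $\CC$. For $p,q\ge1$ with $p+q=t+1$, cup product followed by the trace defines
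\[
c_q:N_q\lra[N_p(\sigma)]^\vee .
\]
The exterior product is also a map of complexes $\cW_q\otimes\cZ_p\to\cW_{t+1}$. It therefore induces a morphism
\[
\theta:\cW_q\lra\RcHom(\cZ_p,\cK_n).
\]
In degree zero the next lemma is the known duality between $\cZ_p$ and $\cZ_{r-p}$ (\cite{CNT}, Proposition 2.2). For the related dualities between Koszul homology modules, due to Herzog, Chardin, and Miller, Rahmati and Striuli, see \cite{MRS}.

\begin{lemma}\label{L:theta}
Let $\cT=\tau^{\ge g-1}\RcHom(\cZ_p,\cK_n)$. The cone of $\theta$ is $\cT$, and there is an exact sequence
\[
\HH^{r-p-1}_*(\cT)\lra N_q\overset{c_q}{\lra}[N_p(\sigma)]^\vee\lra\HH^{r-p}_*(\cT).
\]
\end{lemma}

\begin{proof}
Outside $Y$ the Koszul complex is locally split exact, $\cZ_1$ is locally free of rank $r$, and $\cZ_i=\bigwedge^i\cZ_1$. Since $q+g-2=r-p$, there $\cW_q$ resolves $\cZ_{r-p}$, and $\theta$ is the isomorphism given by the perfect pairing $\cZ_{r-p}\times\cZ_p\to\cZ_r$. So the cone of $\theta$ is supported on $Y$.

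The local cohomology sheaves with support in $Y$ vanish in degrees $<g$ for locally free sheaves, and in degrees $<2$ for the reflexive sheaf $\cZ_q$. Hence both
\[
R\underline\Gamma_Y\cW_q\qquad\text{and}\qquad R\underline\Gamma_Y\RcHom(\cZ_p,\cK_n)=\RcHom(\cZ_p,R\underline\Gamma_Y\cK_n)
\]
have cohomology only in degrees $\ge g$. The cone of $\theta$ is unchanged by $R\underline\Gamma_Y$, so it has cohomology only in degrees $\ge g-1$. As $\cW_q$ lives in degrees $\le g-2$, the cone is $\cT$.

The quotient of $\cW_q$ by its last term consists of sums of line bundles in degrees $0,\dots,g-3$. Its hypercohomology therefore vanishes in degrees $g-2,\dots,r-1$, and these include $r-p-1$ and $r-p$. Thus $\HH^{r-p}_*(\cW_q)=N_q$. By Serre duality
\[
\HH^{r-p}_*\big(\RcHom(\cZ_p,\cK_n)\big)=[N_p(\sigma)]^\vee .
\]
Serre duality is given by composition followed by the trace on $H^r(\omega_{\PP^r})$, and $\theta$ is adjoint to the exterior product. So the map induced by $\theta$ is $\pm c_q$, and the stated sequence is part of the hypercohomology sequence of $\theta$.
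\end{proof}

\begin{theorem}\label{T:cup}
Assume $0\le\delta\le r-2$, and let $p,q\ge1$ with $p+q=\delta+2$.
\begin{itemize}
\item[(i)] The map $c_{\delta+1}$ identifies $[N(\sigma)]^\vee$ with $N_{\delta+1}/\bigcap_k\m^kN_{\delta+1}$.
\item[(ii)] The map $c_{\delta+1}$ is an isomorphism if and only if $Y$ has neither embedded nor lower dimensional components.
\item[(iii)] If $\depth(\cH_i)_x\ge\min\{i+1,\ \dim\cO_{x}-g\}$ for all $x\in Y$ and $0\le i<p$, then $c_q$ is an isomorphism.
\end{itemize}
\end{theorem}

\begin{proof}
The cohomology sheaves of $\cT$ are twists of $\cExt^i(\cZ_p,\cO)$, with $i\ge g-1\ge1$.

(i) Let $p=1$. Then $\cExt^i(\cZ_1,\cO)=\cExt^{i+2}(\cO_Y,\cO)$ has support of dimension $\le r-2-i$. So $\HH^{r-1}_*(\cT)=0$, and $\HH^{r-2}_*(\cT)$ is filtered by quotients of the divisible modules $H^{r-2-i}_*(\cExt^i(\cZ_1,\cK_n))$. By Lemma \ref{L:theta}, $c_t$ is surjective with divisible kernel. Since its target has finite length, the kernel is $\bigcap_k\m^kN_t$.

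(iii) For $i\ge1$, the exact sequences $0\to\cZ_{k+1}\to\cK_{k+1}\to\cZ_k\to\cH_k\to0$ give exact sequences
\[
\cExt^{i+1}(\cZ_k,\cO)\lra\cExt^i(\cZ_{k+1},\cO)\lra\cExt^{i+2}(\cH_k,\cO).
\]
Let $i\ge g-1$, and let $x$ be in the support of $\cExt^i(\cZ_p,\cO)$. Since $\cZ_0=\cO$, we find $k<p$ such that $\cExt^m(\cH_k,\cO)_x\ne0$, where $m=i+p+1-k>g$. Then
\[
\depth(\cH_k)_x\le\dim\cO_x-m<\dim\cO_x-g .
\]
The hypothesis now forces $k+1\le\dim\cO_x-m$, that is, $\dim\cO_x\ge i+p+2$. So the support of $\cExt^i(\cZ_p,\cO)$ has dimension $\le r-p-2-i$. Hence $\HH^l_*(\cT)=0$ for $l\ge r-p-1$, and we conclude by Lemma \ref{L:theta}.

(ii) The condition is sufficient by (iii) with $p=1$. For the converse we show that
\begin{equation}\label{E:unm}
[N_t(\sigma)]^\vee\cong I_1/J .
\end{equation}
Since $N_t=H^{t+1}_\m(Z_t)$, the left hand side is $\Ext^{g-1}_P(Z_t,K_n)$. The module $B_t$ has the free resolution $K_n\to\cdots\to K_{t+1}$, of length $g-1\ge 1$, so $\Ext_P^{g-1}(B_t,K_n)=R$. As $H_t$ has codimension $\ge g$, we get an exact sequence
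\[
0\lra\Ext_P^{g-1}(Z_t,K_n)\lra R\lra\Ext_P^g(H_t,K_n).
\]
All associated primes of the last module have height $g$. The first module vanishes at the primes of height $\le g$, because $Z_t$ is a second syzygy. So it is the largest submodule of $R$ of codimension $>g$, which proves (\ref{E:unm}). If $c_t$ is an isomorphism, then $N_t$ has finite length. By (\ref{E:unm}) this means that $\cJ=\cI_1$.
\end{proof}

Let now $X$ be a reduced hypersurface of degree $d$, and let $T\langle X\rangle$ be its sheaf of logarithmic vector fields. By \cite{Se}, \S2, we have $T\langle X\rangle\cong\cZ_1(d)$. Let $T^p\langle X\rangle$ be the double dual of $\bigwedge^pT\langle X\rangle$. Then $T^p\langle X\rangle\cong\cZ_p(pd)$, because both sheaves are reflexive and they agree outside $Y$.

\begin{corollary}
Let $X=V(f)$ be any reduced singular hypersurface, with singular locus of dimension $\delta$. Cup product identifies $[H^0_\m(R(f))(\sigma)]^\vee$ with the largest finite length quotient of
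\[
H^{\delta+1}_*\big(T^{\delta+1}\langle X\rangle(-(\delta+1)d)\big).
\]
If the singular scheme is a local complete intersection of pure dimension $\delta$, then for all $k$ and all $p,q\ge1$ with $p+q=\delta+2$ the pairing
\[
H^p\big(T^p\langle X\rangle(k-pd)\big)\times H^q\big(T^q\langle X\rangle(\sigma-k-qd)\big)\lra\CC
\]
is perfect.
\end{corollary}

\begin{proof}
The first assertion is Theorem \ref{T:cup}(i). In the second case the $\cH_i$ are locally free $\cO_Y$-modules, so Theorem \ref{T:cup}(iii) applies.
\end{proof}

\begin{remark}
For $\delta=0$ the condition of Theorem \ref{T:cup}(ii) always holds. So for arbitrary isolated singularities $H^0_\m(R(f))$ carries a perfect pairing given by a product, with values in $H^2_*(T^2\langle X\rangle(-2d))$. The product of polynomials, with values in $(J^\sat)^2/JJ^\sat$, gives a perfect pairing when $Y$ is a local complete intersection (\cite{EU}, Theorem 2.2). Eisenbud and Ulrich point out that for general almost complete intersections it need not do so.
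\end{remark}

\end{document}
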